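\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\Post}{\textup{Post}}

\begin{document}

\title[Area, dimension and degree of carpet Julia sets]{Area and Hausdorff dimension of Sierpi\'{n}ski carpet Julia sets of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Sierpi\'{n}ski carpet Julia sets of positive area exist in every degree $d\geq 2$, with prescribed numbers of non-repelling cycles, and that they can have almost full area arbitrarily near a Latt\`{e}s map. We characterize the Julia sets that can be buried in a carpet Julia set. This yields carpets of positive area for maps which have no indifferent cycle and are not infinitely renormalizable. Finally, for large $d$, every $s\in[1+15/d,2]$ is the Hausdorff dimension of a carpet Julia set of degree $d$. The range known before began at a distance of order $1/\log d$ from one.
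\end{abstract}

\maketitle

\section{Introduction}

A \emph{Sierpi\'{n}ski carpet}, or \emph{carpet}, is what remains of the sphere $\EC$ after removing Jordan domains which have pairwise disjoint closures, dense union and diameters tending to zero. Any two carpets are homeomorphic \cite{Wh58}. Milnor and Tan Lei showed that a carpet can be the Julia set of a rational map \cite{Mi93}, and the McMullen maps $z^n+\lambda/z^n$ supply many further examples \cite{DLU05}.

Fu and Yang studied how large a carpet Julia set can be \cite{FY20}. They placed the quadratic Julia sets of Buff--Ch\'{e}ritat \cite{BC12} and Avila--Lyubich \cite{AL22} inside McMullen maps. This gave carpets of positive area of three kinds: with a Cremer point, with a Siegel disk, and infinitely renormalizable. It also gave carpets of zero area and Hausdorff dimension two. All these maps have even degree at least six. Fu and Yang further realized every $s\in(1,2)$ as the dimension of a carpet Julia set, in a degree exponential in $1/(s-1)$. Gao and Xu have recently excluded the value $s=1$ \cite{GX26}. In this paper we strengthen each of these existence results.

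Call a post-critically finite rational map a \emph{generic Misiurewicz map} if its critical points are simple, none of them lies in the post-critical set, and it is not a flexible Latt\`{e}s map. An example of degree $d\geq 2$ is the Latt\`{e}s map induced by $z\mapsto i\sqrt{d}\,z$ on $(\C/(\Z+i\sqrt{d}\,\Z))/\pm1$.

\begin{thmx}\label{thm-area}
Let $f_0$ be a generic Misiurewicz map of degree $d\geq2$, and let $n_1,\dots,n_5\geq0$ be integers with
\[
n_1+\dots+n_5\leq 2d-2,\qquad n_1+n_2+n_3\geq1,\qquad n_3+n_4+n_5\geq1.
\]
Then $f_0$ is a limit of rational maps $f$ of degree $d$ such that:
\begin{itemize}
\item $J(f)$ is a Sierpi\'{n}ski carpet of positive area;
\item $f$ has exactly $n_1$ attracting, $n_2$ parabolic, $n_3$ Siegel and $n_4$ Cremer cycles, and is infinitely renormalizable around $n_5$ of its critical points.
\end{itemize}
If $n_4+n_5\geq1$, the spherical area of $J(f)$ can be made to tend to that of $\EC$. Moreover, $f_0$ is a limit of maps whose Julia sets are carpets of zero area and Hausdorff dimension two.
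\end{thmx}

In particular, all three kinds occur among quadratic rational maps. The bound $2d-2$ is optimal by the Fatou--Shishikura inequality \cite{Sh87}. The assertion on almost full area does not come from a M\"{o}bius change of coordinate, since the maps converge. The proof rests on the small copies of the Mandelbrot set found by McMullen \cite{Mc00a} and, for several critical points, by Gauthier \cite{Ga14}.

\vskip0.1cm
Renormalization can only insert polynomial Julia sets into a carpet. Our second result removes this restriction. Given rational maps $P$ and $f$, we say that $J(P)$ is \emph{buried in} $J(f)$ if a quasiconformal map $\varphi:\EC\to\EC$ satisfies $\varphi\circ P=f\circ\varphi$ near $J(P)$, and $\varphi(J(P))$ meets the closure of no Fatou component of $f$.

\begin{thmx}\label{thm-bury}
Let $P$ be a rational map of degree at least two. Then $J(P)$ is buried in some Sierpi\'{n}ski carpet Julia set $J(f)$ if and only if the Fatou set of $P$ is a non-empty union of attracting basins. If $P$ then has $n$ attracting cycles, $f$ can be chosen of any degree at least $\deg P+n$, and so that almost every point of $J(f)$ is eventually mapped into $\varphi(J(P))$.
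\end{thmx}

Here $J(P)$ may be disconnected, and nothing is assumed about the critical orbits in it. The closest earlier result is due to Wang and Yang \cite{WY20}, who realized connected Julia sets as buried \emph{components} of disconnected ones under the same condition.

Yang has constructed cubic maps with nowhere dense Julia sets of positive area which are not renormalizable and have no irrationally indifferent cycle \cite{Ya22}. Applying Theorem \ref{thm-bury} to them, we find that the three kinds in \cite{FY20} do not exhaust the carpets of positive area.

\begin{cor}
In every degree $d\geq5$ there is a rational map which has no indifferent periodic point, is not infinitely renormalizable, and whose Julia set is a Sierpi\'{n}ski carpet of positive area.
\end{cor}

The construction behind Theorem \ref{thm-bury} also controls Hausdorff dimension. It lowers the degree needed to realize a dimension $s$ from exponential to linear in $1/(s-1)$.

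\begin{thmx}\label{thm-dim}
For every sufficiently large $d$ and every $s\in[1+15/d,2)$, there is a hyperbolic rational map of degree $d$ whose Julia set is a Sierpi\'{n}ski carpet of Hausdorff dimension exactly $s$.
\end{thmx}

The range obtained in \cite{FY20}, from an estimate of Bara\'{n}ski and Wardal \cite{BW15}, is $[1+10/\log(d/2),2)$ for even $d$. Our idea is that a McMullen map of degree $2^k$ is a composition of $k$ quadratic maps. We distribute these factors along a periodic orbit of a single rational map of degree $k+O(\log k)$.

We prove no matching lower bound. The \emph{conformal} dimension of carpet Julia sets can tend to one in a fixed degree \cite{PT21}, but we expect that the Hausdorff dimension cannot.

\begin{ques}
Is there $c>0$ such that every Sierpi\'{n}ski carpet Julia set of degree $d$ has Hausdorff dimension at least $1+c/d$?
\end{ques}

\section{Definitions and basic settings}

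\subsection{Dynamics on several spheres}

A \emph{system} is a holomorphic self-map $f$ of a finite disjoint union $S$ of Riemann spheres which permutes the spheres and whose first return maps have degree at least two. It is \emph{cyclic} if the permutation is a single cycle. The Fatou set $F(f)$, the Julia set $J(f)$ and hyperbolicity are defined through the return maps. We write $\Post(f)$ for the closure of the forward orbits of the critical values. We put $e(f)=\sum(d_i-1)$, where the $d_i$ are the degrees of $f$ on the spheres. Thus $f$ has $2e(f)$ critical points, and $e(f)=\deg f-1$ if there is one sphere.

We call $f$ a \emph{carpet system} if $J(f)$ meets every sphere in a carpet. A subset of $J(f)$ is \emph{buried} if it meets the boundary of no Fatou component. If $f$ is a rational map with a carpet Julia set, then a fixed point on the boundary of a Fatou component $W$ forces $f(W)=W$, because it lies on $\partial f(W)$ as well.

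\begin{lema}[Shrinking lemma, \cite{TY96}, \cite{LM97}]\label{lem:shrink}
Let $D$ be a Jordan domain whose closure is disjoint from $\Post(f)$ and is not contained in a rotation domain. For each $\varepsilon>0$, only finitely many components of the sets $f^{-n}(D)$, $n\geq0$, have spherical diameter greater than $\varepsilon$.
\end{lema}

A compact forward invariant set $X$ is \emph{isolated} if it has a neighborhood $N$ such that every point whose forward orbit stays in $N$ belongs to $X$.

\begin{lema}\label{lem:isolated}
Let $X$ be isolated, and suppose that each critical point of the system $f$ lies in $X$ or is attracted to an attracting cycle.
\begin{enumerate}
\item Every Cremer cycle lies in $X$, and every rotation domain meets $X$.
\item Suppose that $f$ is a rational map, and that $J(f)\neq\EC$ or $X$ has positive area. Then almost every point of $J(f)$ is eventually mapped into $X$.
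\end{enumerate}
\end{lema}

\begin{proof}
We have $\Post(f)\cap J(f)\subset X$. Hence $X$ contains the Cremer cycles and the boundaries of the rotation domains. An invariant curve close to such a boundary has its orbit in $N$, so it lies in $X$. This proves (a).

By \cite[\S3.3]{Mc94}, either almost every orbit in $J(f)$ tends to $\Post(f)$, or $J(f)=\EC$ and $f$ is ergodic. In the first case (b) holds because $X$ is isolated. In the second it holds because $\bigcup_n f^{-n}(X)$ is completely invariant and has positive area.
\end{proof}

\subsection{Correcting a perturbation}

We shall perturb non-hyperbolic maps, and must then adjust the parameters to recover the original dynamics. The following variant of the straightening argument of Douady and Hubbard \cite{DH85} does this. The systems with a given permutation and given degrees form a manifold. In a chart, its Euclidean distance is locally comparable to the uniform spherical distance.

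\begin{lema}\label{lem:correct}
Let $\MB$ be a small closed ball in this manifold, centered at $P$. For $Q\in\MB$ let $\Phi_Q:S\to S$ be a smooth quasiregular map, depending continuously on $Q$ in the $C^1$ topology. Suppose that, for a compact set $E$:
\begin{itemize}
\item $\Phi_Q$ is uniformly $\varepsilon$-close to $Q$ and is holomorphic outside $E$;
\item on $E$ it is a local diffeomorphism whose complex dilatation $\mu_Q$ satisfies $|\mu_Q|\leq\varepsilon$;
\item every orbit of $\Phi_Q$ meets $E$ at most once.
\end{itemize}
If $\varepsilon$ is small, there are $Q\in\MB$ at distance $O(\varepsilon)$ from $P$ and a quasiconformal map $\varphi:S\to S$ such that $\varphi\circ P=\Phi_Q\circ\varphi$. The map $\varphi$ is $O(\varepsilon)$-close to the identity and its complex dilatation is bounded by $\varepsilon$.

The same holds if $P$ and $Q$ are restricted to the systems acting on each sphere by a polynomial $q_c(\zeta)=\zeta^2+c$, provided that in each sphere $0$ is a critical point of $\Phi_Q$ and $\Phi_Q=Q$ on a fixed neighborhood of $\infty$.
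\end{lema}

\begin{proof}
Fix $0<r<1$. On $\Phi_Q^{-n}(E)$, $n\geq0$, let $\mu$ be $r^n$ times the pullback of $\mu_Q$ by the locally holomorphic map $\Phi_Q^n$. Put $\mu=0$ elsewhere, and let $\widehat\mu=\Phi_Q^*\mu$. Then
\[
\|\mu\|_\infty,\ \|\widehat\mu\|_\infty\leq\varepsilon\qquad\text{and}\qquad\|\mu-\widehat\mu\|_\infty\leq1-r.
\]
Let $h$ and $\widehat h$ solve the Beltrami equations for $\mu$ and $\widehat\mu$, fixing $0,1,\infty$ in each sphere. Both are $O(\varepsilon)$-close to the identity. Hence $R(Q)=h\circ\Phi_Q\circ\widehat h^{-1}$ is a system at distance at most $C\varepsilon$ from $Q$, where $C$ does not depend on $r$.

Thanks to the factors $r^n$, the coefficients $\mu$ and $\widehat\mu$ converge almost everywhere when $Q$ converges. So $R$ is continuous. Apply Brouwer's theorem to $Q\mapsto P+Q-R(Q)$ on the ball of radius $C\varepsilon$ about $P$. It gives $Q$ with $R(Q)=P$, that is, $h\circ\Phi_Q=P\circ\widehat h$. Now let $r\to1$ along a sequence for which $Q$, $h$ and $\widehat h$ converge. The dilatation of $h\circ\widehat h^{-1}$ tends to zero, so $h$ and $\widehat h$ have the same limit. Its inverse is $\varphi$.

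In the polynomial case, normalize $h$ and $\widehat h$ to fix $0$ and to be tangent to the identity at $\infty$. Then $R(Q)$ is $\zeta^2+h(\Phi_Q(0))$ on each sphere, and the argument is unchanged.
\end{proof}

\subsection{Known results on area and dimension}

Call a parameter $c$ of the Mandelbrot set \emph{tame} if the bounded Fatou components of $q_c$, if any, are Jordan domains with pairwise disjoint closures, and only finitely many of them exceed any given diameter. The parameters $0$ and $1/4$ are tame. So is every $c$ in the Mandelbrot set whose filled Julia set $K(q_c)$ has empty interior.

\begin{thm}\label{thm:quad}
\begin{enumerate}
\item \textup{(\cite{BC12}, \cite{AL22})} There are Cremer parameters and infinitely renormalizable parameters for which $K(q_c)=J(q_c)$ has positive area.
\item \textup{(\cite[proof of Theorem A]{FY20}, based on \cite{BC12}, \cite{Ch17}, \cite{SY18})} There is a tame Siegel parameter for which $J(q_c)$ has positive area.
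\item \textup{(\cite{Ly91}, \cite{Sh98})} There is $c$ in the Mandelbrot set for which $K(q_c)=J(q_c)$ has zero area and Hausdorff dimension two.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Ya22}]\label{thm:Yang}
There is a cubic rational map $P$, without irrationally indifferent cycles or Herman rings, whose Julia set has positive area. It has an invariant Jordan curve $\gamma\subset J(P)$ on which it is conjugate to an irrational rotation. On each side of $\gamma$ its dynamics is a quasiconformal copy of that of a quadratic Siegel polynomial outside its Siegel disk.
\end{thm}

Consequently two critical points of this map are fixed. The other two lie in $J(P)$, and the orbit closure of each contains $\gamma$. So $F(P)$ is the union of two attracting basins, and all cycles in $J(P)$ are repelling.

A measure $m\neq0$ is \emph{$t$-conformal} for a given conformal metric if $m(f(Y))=\int_Y\|Df\|^t\,dm$ whenever $f$ is injective on $Y$. Changing the metric multiplies $m$ by the $t$-th power of the ratio of the metrics.

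\begin{thm}\label{thm:dimfacts}
\begin{enumerate}
\item \textup{(\cite{Su83})} The Julia set of a hyperbolic rational map, and hence of a hyperbolic cyclic system, carries a finite $t$-conformal measure if and only if $t$ is its Hausdorff dimension.
\item \textup{(\cite{Ru82}, \cite{QY18}; see \cite[\S4]{FY20})} The function $\dim_HJ(f)$ is continuous on each hyperbolic component of the space of rational maps. If the Julia sets in the component are carpets, its supremum there is $2$.
\item \textup{(\cite[Theorem C]{BW15})} For all large $n$ there is $\lambda$ such that all critical points of $z^n+\lambda/z^n$ tend to $\infty$, and its Julia set is a carpet of Hausdorff dimension at most $1+10/\log n$.
\end{enumerate}
\end{thm}

\section{Carpet Julia sets with positive area in every degree}

Fix a generic Misiurewicz map $f_0$ of degree $d$, with critical points $\omega_1,\dots,\omega_N$, where $N=2d-2$. Step 1 below is the rescaling argument of \cite{Mc00a} and \cite{Ga14}. We include it because we need its details.

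\begin{prop}\label{prop:copies}
Let $c_1,\dots,c_N$ be tame, and suppose that some $K(q_{c_i})$ has non-empty interior. Then $f_0$ is a limit of maps $f$ with the following properties.
\begin{enumerate}
\item For each $i$, an iterate $f^{p_i}$ with $p_i>1$ has a quadratic-like restriction around the $i$-th critical point which is quasiconformally conjugate to $q_{c_i}$.
\item If $K_i$ is its filled Julia set, the sets $f^j(K_i)$, $0\leq j<p_i$, $1\leq i\leq N$, are pairwise disjoint.
\item $J(f)$ is a carpet. The union $\MK$ of the sets in \textup{(b)} contains all non-repelling cycles, and almost every point of $J(f)$ is eventually mapped into $\MK$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{The renormalizations.}
We may assume that the critical orbits of $f_0$ avoid $\infty$. Choose $\ell$ and $p$ such that each $f_0^\ell(\omega_i)$ is a fixed point of $f_0^p$, necessarily repelling. For $f$ near $f_0$, let $\mu_i$ be the multiplier of its continuation, and let $\psi_i:\C\to\EC$ be a linearizing map, so that $f^p(\psi_i(u))=\psi_i(\mu_iu)$. These objects, the critical points $\omega_i$ and the coefficients below all depend holomorphically on $f$. Write
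\[
f^\ell(\omega_i+x)=\psi_i\big(\chi_i+\alpha_ix^2+O(x^3)\big).
\]
At $f_0$ we have $\chi_i=0$, and $\alpha_i\neq0$ because $\omega_i$ is simple and no critical point is post-critical. By the transversality theorem of Buff and Epstein \cite{BE09}, the map $f\mapsto(\chi_1,\dots,\chi_N)$ is a submersion at $f_0$. We restrict $f$ to a slice through $f_0$ on which it is a chart.

Since $f_0$ has no exceptional point, there is $u_i$ with $\psi_i(u_i)=\omega_i$. The critical values of $\psi_i$ are post-critical, so $\beta_i=\psi_i'(u_i)\neq0$ and $u_i$ continues holomorphically. Given large integers $m_1,\dots,m_N$, put $p_i=\ell+pm_i$ and $s_i=(\alpha_i\beta_i\mu_i^{m_i})^{-1}$. For $|\lambda_i|\leq3$ consider the equations
\begin{equation}\label{equ:param}
\chi_i=\mu_i^{-m_i}(u_i+s_i\lambda_i/\beta_i),\qquad 1\leq i\leq N.
\end{equation}
The right sides tend to zero uniformly near $f_0$ as $\min m_i\to\infty$. By the contraction principle there is a solution $f$, holomorphic in $(\lambda_i)$ and tending to $f_0$. For $|\zeta|\leq10$ it satisfies
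\[
f^{p_i}(\omega_i+s_i\zeta)=\psi_i\big(u_i+s_i(\zeta^2+\lambda_i)/\beta_i+O(s_i^2)\big)
=\omega_i+s_i\big(\zeta^2+\lambda_i+O(s_i)\big).
\]
In the coordinate $\zeta$, interpolate with a fixed cutoff function between this map on $\{|\zeta|\leq5\}$ and $q_{\lambda_i}$ on $\{|\zeta|\geq6\}$. Orbits meet $\{5\leq|\zeta|\leq6\}$ at most once. The polynomial case of Lemma \ref{lem:correct} provides $(\lambda_i)$ near $(c_i)$ for which (a) holds. In the coordinate $\zeta$ we have $K_i=\varphi_i(K(q_{c_i}))$, where the maps $\varphi_i$ are uniformly quasiconformal and close to the identity.

\vskip0.1cm
\textbf{Step 2.} \textit{Disjointness.}
As $\min m_i\to\infty$, the set $K_i$ shrinks to $\omega_i$. Any accumulation point of the sets $f^j(K_i)$ with $0<j<p_i$ is either post-critical for $f_0$ or a strict iterated preimage of $\omega_i$ under $f_0$. No such point is critical. So these sets eventually miss $K_1,\dots,K_N$. If $f^j(K_i)$ meets $f^{j'}(K_{i'})$, applying $f^{p_{i'}-j'}$ now shows that $i=i'$ and $j=j'$. This is (b).

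\vskip0.1cm
\textbf{Step 3.} \textit{The Julia set is a carpet.}
By (a) and (b), $\MK$ is isolated and contains every critical point, and $\partial\MK\subset J(f)$. Each attracting or parabolic cycle of Fatou components contains a critical point. Together with Lemma \ref{lem:isolated}, this shows that $\MK$ contains all periodic Fatou components and all non-repelling cycles. It also gives the assertion on almost every point, since $F(f)\neq\emptyset$.

As $\MK$ is isolated, $f^{-1}(\MK)\setminus\MK$ is compact. It contains no critical point, so it consists of finitely many full continua, each mapped univalently onto a component of $\MK$. Each of them has a Jordan neighborhood whose closure misses $\MK\supset\Post(f)$. By Lemma \ref{lem:shrink}, the set $\bigcup_nf^{-n}(\MK)$ is a disjoint union of conformal copies of the $K_i$ whose diameters tend to zero. The Fatou components of $f$ are the interior components of these copies. By tameness they are Jordan domains with disjoint closures and diameters tending to zero. Their union is dense, so $J(f)$ is a carpet.
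\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-area}]
Take $n_1$ of the $c_i$ equal to $0$ and $n_2$ equal to $1/4$. Take $n_3$ Siegel, $n_4$ Cremer and $n_5$ infinitely renormalizable parameters from Theorem \ref{thm:quad}, and let the remaining $c_i$ be $-2$. Quasiconformal conjugacies preserve the type of a cycle, positive area, zero area and Hausdorff dimension two. So Proposition \ref{prop:copies} gives the first assertion. For the last one, take $c_1=0$, take $c_2$ from Theorem \ref{thm:quad}(c), and let the other $c_i$ be $-2$.

Suppose now that $n_4+n_5\geq1$, and arrange that $c_1$ comes from Theorem \ref{thm:quad}(a). Fix a large $m_1$ and let $m_2=\dots=m_N\to\infty$. Along a subsequence, $f$ converges to a map $f_*$ and $\varphi_1$ to a quasiconformal map. Hence $K_1$ converges to the filled Julia set $K_*$ of a quadratic-like restriction of $f_*^{p_1}$, and $K_*$ has empty interior and positive area. The Jacobians of the maps $\varphi_1$ converge weakly and are uniformly integrable, so the area of $K_1$ tends to that of $K_*$. Therefore $K_1\to K_*$ in measure, and $f^{-j}(K_1)\to f_*^{-j}(K_*)$ in measure for each $j$.

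By \eqref{equ:param}, $\chi_i(f_*)=0$ for $i\geq2$. So the other critical points of $f_*$ land on repelling cycles. Their orbits avoid $K_*$, being close to the corresponding orbits of $f_0$. The union of these finite orbits with the cycle of $K_*$ is an isolated subset of $J(f_*)$ which has positive area and contains all critical points. By Lemma \ref{lem:isolated}, $J(f_*)=\EC$ and $\bigcup_jf_*^{-j}(K_*)$ has full area. Since $f^{-j}(K_1)\subset J(f)$, the area of $J(f)$ tends to that of $\EC$. A diagonal sequence with $m_1\to\infty$ completes the proof.
\end{proof}

\section{Burying a Julia set in a carpet}

\subsection{Gluing an attracting cycle to a repelling cycle}

We replace a small neighborhood of each attracting cycle of $P$ by a tiny copy of a carpet system $G$, attached along a repelling cycle with the reciprocal multiplier. This is analogous to Shishikura's gluing of Siegel disks with opposite rotation numbers \cite{Sh87}, and $P$ and $G$ become rescaling limits in the sense of Kiwi \cite{Ki15}. Here, however, the Julia set crosses the gluing region.

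Let $P$ be a system on $S$ whose Fatou set is a union of attracting basins and meets every sphere. Let $A$ be the set of attracting periodic points. Choose coordinates in which they are finite, and assume that $P'(a)\neq0$ for all $a\in A$. Let $G$ be a hyperbolic carpet system on $A\times\EC$ of the form
\begin{equation}\label{equ:G}
G(a,w)=\big(P(a),\,P'(a)w+H_a(w)\big),\qquad H_a\text{ rational},\quad H_a(\infty)=0,
\end{equation}
whose repelling periodic points $(a,\infty)$ are buried.

The form \eqref{equ:G} is only a normalization. Suppose that $G$ permutes the spheres as $P$ permutes $A$. Suppose also that over each cycle in $A$, of multiplier $\rho$, it has a cycle of multiplier $1/\rho$ with one point in each sphere. Send these points to $\infty$, rescale to get the linear terms, and translate to remove the constant terms. The last step is possible because $\rho\neq1$.

Put $L(a,u)=(P(a),P'(a)u)$. There are linearizing maps $\kappa:F(P)\to A\times\C$ and $\Psi:A\times\C^*\to A\times\EC$ with
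\[
\kappa\circ P=L\circ\kappa,\qquad\Psi\circ L=G\circ\Psi.
\]
They are normalized by $\kappa(a+x)=(a,x+O(x^2))$ near $a$ and $\Psi(a,u)=(a,u+O(1))$ near $\infty$. The set $\Omega=\Psi^{-1}(F(G))$ is open, dense and $L$-invariant. Near $\infty$ its complement is a conformal copy of a piece of a carpet. So every neighborhood of a point outside $\Omega$ contains infinitely many components of $\Omega$. We are still free to rescale a cycle of spheres of $G$ by a common factor, which rescales $\Omega$ by that factor.

\begin{defi}
We call $(P,G)$ a \emph{gluing pair} if the critical points of $P$ in $F(P)$ are simple and $\kappa$ sends them into pairwise distinct components of $\Omega$.
\end{defi}

\begin{prop}\label{prop:glue}
For a gluing pair $(P,G)$ there are systems $f_k$ on $S$ and quasiconformal maps $\varphi_k\to\textup{id}$ such that $f_k\to P$ locally uniformly on $S\setminus A$ and, for large $k$:
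\begin{enumerate}
\item $e(f_k)=e(P)+e(G)$, and $\varphi_k\circ P=f_k\circ\varphi_k$ near $J(P)$;
\item $f_k$ is a carpet system whose Fatou set is a union of attracting basins;
\item $X_k=\varphi_k(J(P))$ is isolated and buried, and contains all the critical points in $J(f_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{The construction.}
Consider the product of the tori $\C^*/\rho^{\Z}$, taken over the multipliers $\rho$ of the cycles in $A$. It is a compact group, so the powers of $1/2$ return arbitrarily close to its identity. Hence there is a sequence $\tau=\tau_k\to0$ of positive numbers such that for each $\rho$,
\begin{equation}\label{equ:phase}
\rho^{n_k}/\tau_k\to1\quad\text{for some integers }n_k.
\end{equation}
For a system $Q$ near $P$, let $\tilde a$ be the continuation of $a\in A$, and put
\[
f(z)=Q(z)+\tau\sum_aH_a\Big(\frac{z-\tilde a}{\tau}\Big),
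\]
where $a$ runs over the points of $A$ in the sphere of $z$. Counting poles gives $e(f)=e(P)+e(G)$. Outside fixed disks about $A$ we have $f-Q=O(\tau^2)$.

Surround each $a\in A$ by a small thin closed annulus, in such a way that the union $E$ of these annuli is disjoint from all its forward images under $P$. Using a fixed cutoff function, let $\Phi_Q$ be $Q$ in the disks enclosed by the annuli and $f$ outside the annuli and these disks. For $Q$ in a small fixed ball and $\tau$ small, Lemma \ref{lem:correct} applies with $\varepsilon=O(\tau^2)$. It selects $Q$ at distance $O(\tau^2)$ from $P$, which defines $f_k$ and $\varphi_k$.

The conjugacy in (a) holds on a fixed compact neighborhood of $J(P)$ disjoint from $A$. Every orbit in $F(P)$ leaves this neighborhood, so $X_k$ is isolated. Repelling cycles are dense in $X_k$, so $X_k\subset J(f_k)$.

\vskip0.1cm
\textbf{Step 2.} \textit{Passing from $P$ to $G$.}
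Near $a$ we use $x=z-\tilde a$ and the \emph{inner coordinate} $w=x/\tau$. In the inner coordinates, $f_k\to G$ locally uniformly on $A\times\C$. When $|x|$ and $\tau/|x|$ are small, $f_k$ is given by
\[
x\mapsto P'(a)\,x\,\big(1+O(|x|+\tau^2/|x|^2)\big),
\]
and its derivative is $P'(a)$ with the same relative error. Along an orbit in this region $|x|$ decays geometrically, so the errors are summable. We can therefore fix a small $r$ and a large $R$ with the following property. If an orbit starts near $a$, with $|x_0|\leq r$ and $|x_i|\geq R\tau$ for $i<n$, then
\begin{equation}\label{equ:neck}
\frac{x_n}{x_0}\ \text{ and }\ \frac{dx_n}{dx_0}\ \text{ are both equal to }\ (P^n)'(a)\big(1+O(|x_0|+\tau^2/|x_n|^2)\big).
\end{equation}

Let $z\in F(P)$ with $\kappa(z)=(a,u)\in\Omega$, let $p$ and $\rho$ be the period and multiplier of $a$, and let $z_k\to z$. We claim that for each fixed $l\geq0$, in the inner coordinate,
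\begin{equation}\label{equ:transit}
f_k^{p(n_k-l)}(z_k)\to\Psi(a,\rho^{-l}u).
\end{equation}
Indeed, $f_k^{pj}(z_k)\to P^{pj}(z)$ for fixed $j$, and $P^{pj}(z)-a\sim\rho^ju$ as $j\to\infty$. By \eqref{equ:phase} and \eqref{equ:neck}, for large $l$ any limit $y_l$ of the left side of \eqref{equ:transit} satisfies $y_l=\rho^{-l}u\,(1+O(|\rho|^{2l}))$. Pass to a subsequence along which all these limits exist. Then $G^p(a,y_{l+1})=(a,y_l)$. So $\rho^l\Psi^{-1}(y_l)$, defined with the branch of $\Psi^{-1}$ at $\infty$, does not depend on $l$, and it must equal $u$. This proves \eqref{equ:transit} for large $l$. Applying $G$ gives it for the other $l$.

\vskip0.1cm
\textbf{Step 3.} \textit{The critical points and the periodic Fatou components.}
Let $W$ be a Fatou component of $G$. Its forward orbit consists of finitely many Jordan domains. Their closures are disjoint and lie in $A\times\C$, because the points $(a,\infty)$ are buried. Their boundaries form a compact forward invariant expanding set, which persists under perturbation. For large $k$, the perturbed curves lie in $J(f_k)$, and by the maximum principle $f_k$ maps the domains they bound into one another. So $W$ has a continuation $W_k$, which is a Jordan domain and a Fatou component of $f_k$. It contains any given compact subset of $W$ when $k$ is large, and distinct components have continuations with disjoint closures. We shall use this for finitely many $W$ at a time.

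By counting, the critical points of $f_k$ are of three types:
\begin{itemize}
\item[(i)] the images under $\varphi_k$ of the critical points in $J(P)$;
\item[(ii)] one simple critical point near each critical point in $F(P)$;
\item[(iii)] points which, in the inner coordinates, are near critical points of $G$.
\end{itemize}
Those of type (iii) lie in components $W_k$, and those of type (ii) are mapped into such components by \eqref{equ:transit}. Hence the only attracting or parabolic periodic components of $f_k$ are the continuations of the periodic components of $G$. There is no rotation domain, by Lemma \ref{lem:isolated}(a). The closures of the periodic components are near $A$, so they miss the forward invariant set $X_k$. It follows that $X_k$ is buried, which proves (c). In particular, no critical point or critical value lies on the boundary of a Fatou component.

Next, two critical points of type (ii) never lie in the same Fatou component. Let $\omega\neq\omega'$ be the corresponding critical points of $P$. If $P$ sends them to different attracting cycles, then so does $f_k$, and we are done. Otherwise consider the points $\Psi(L^{-pl}\kappa(\omega))$ and $\Psi(L^{-pl}\kappa(\omega'))$ for large $l$. Each is close to one of the buried points $(a,\infty)$. So the Fatou components of $G$ containing them are small, and lie in the neighborhoods of these points where $\Psi^{-1}$ is defined. These components are distinct, since $\kappa(\omega)$ and $\kappa(\omega')$ lie in distinct components of $\Omega$. By \eqref{equ:transit}, one iterate of $f_k$ sends our two critical points into distinct Fatou components, as required.

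\vskip0.1cm
\textbf{Step 4.} \textit{The Julia set is a carpet.}
Let $V$ be a Fatou component of $f=f_k$ such that $f(V)$ is a Jordan domain. Then $V$ is bounded by finitely many disjoint Jordan curves. If $V$ contains a critical point of type (iii), it is one of the $W_k$. Otherwise it contains at most one critical point, which is simple, so $V$ is simply connected by the Riemann--Hurwitz formula. By induction, all Fatou components are Jordan domains.

Suppose that components $V$ and $V'$ share a boundary point $z$. The periodic components have disjoint closures, so $f^n(V)=f^n(V')=U$ for some $n$. The map $f^n$ is injective near $z$, and $f^n(z)$ has arbitrarily small neighborhoods $D$ for which $D\cap U$ is connected. The local preimage of $D\cap U$ is a connected subset of $F(f)$ which meets both $V$ and $V'$. So $V=V'$.

Finally, only finitely many Fatou components meet $\Post(f)$. Every other component is an iterated preimage of one of finitely many components whose closures miss $\Post(f)$. By Lemma \ref{lem:shrink}, the diameters tend to zero. Since $F(f)$ is dense in every sphere, (b) follows.
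\end{proof}

\subsection{Proofs of Theorem \ref{thm-bury} and its corollary}

\begin{proof}[Proof of Theorem \ref{thm-bury}]
Suppose that $J(P)$ is buried in a carpet $J(f)$. Then $J(P)\neq\EC$. If $P$ had a parabolic basin or a rotation domain, we could take a small attracting petal, or a thin invariant annulus along the boundary. This is a connected open set $V\subset F(P)$ whose closure meets $J(P)$ and whose orbit stays where the conjugacy holds. By Montel's theorem $\varphi(V)\subset F(f)$, although its closure meets $\varphi(J(P))$. This contradiction proves necessity.

\vskip0.1cm
\textbf{Step 1.} \textit{The choice of $G$.}
Assume now that $F(P)$ is the union of the basins of $n\geq1$ attracting cycles, and let $d\geq\deg P+n$. Write $d-\deg P=\sum_{i=1}^n(d_i-1)$ with $d_i\geq2$. Proposition \ref{prop:copies}, with all parameters equal to $0$, gives a hyperbolic map $g_i$ of degree $d_i$ with a carpet Julia set and no fixed Fatou component. Its fixed points are repelling and buried, and we choose one of them. Over the $i$-th attracting cycle of $P$, let $G$ be $g_i$ from one sphere to the next and the identity at the other steps. We obtain a linear model $L'$ of $G$ at the chosen cycles, and an $L'$-invariant set $\Omega$.

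\vskip0.1cm
\textbf{Step 2.} \textit{Removing critical relations in $F(P)$.}
We modify $P$ on compact subsets of $F(P)$. In each modification, every orbit passes a bounded number of times through the set where the new map is not holomorphic. So the new map is quasiconformally conjugate to a rational map of the same degree (\cite{Sh87}, \cite{BF14}), which we again call $P$. The dynamics near the Julia set and the periods of the attracting cycles are unchanged.

In local coordinates centered at a critical point in $F(P)$ and at its image, $P$ is $z^m$. Replace it by $z^m+\varepsilon z\eta(z)$, where $\eta$ is a bump function with small support which equals $1$ near $0$, and $\varepsilon\neq0$ is small. After this, all critical points in $F(P)$ are simple and not periodic.

Now treat these critical points one at a time. Take a small wandering disk $D$ about the critical point which is mapped two-to-one onto a disk and avoids the orbits already treated. On $D$, compose $P$ with a quasiconformal self-map of $P(D)$ which is the identity near the boundary. Choose it to move the critical value off the countably many points in the grand orbits of $A$ and of the critical points. At the end, the critical points in $F(P)$ define distinct points of the union of tori $(A\times\C^*)/L$.

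\vskip0.1cm
\textbf{Step 3.} \textit{Making a gluing pair.}
Each torus of $(A\times\C^*)/L'$ contains infinitely many components of $\Omega/L'$. So there is a quasiconformal map $h$ of $A\times\C^*$ which conjugates $L$ to $L'$ and sends the $\kappa$-images of the critical points into distinct components of $\Omega$. The dilatation of $h\circ\kappa$, extended by zero on $J(P)$, is $P$-invariant. Let $\psi$ integrate it. Then $h\circ\kappa\circ\psi^{-1}$ linearizes the rational map $\psi\circ P\circ\psi^{-1}$. After rescaling and translating the spheres of $G$, this map and $G$ form a gluing pair. Proposition \ref{prop:glue} gives $f$ of degree $d$, and Lemma \ref{lem:isolated}(b) gives the last assertion.
\end{proof}

\begin{proof}[Proof of the Corollary]
Apply the construction above to the map $P$ of Theorem \ref{thm:Yang}, for which $\deg P+n=5$. The set $X=\varphi(J(P))$ has positive area. The map $f$ has no parabolic or Siegel cycle by Proposition \ref{prop:glue}(b). A Cremer cycle would lie in $X$, where all cycles are repelling.

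Let $K$ be the connected filled Julia set of a quadratic-like restriction of $f^p$. The union of the sets $f^j(K)$ contains a critical point $\omega$ of $f$ and the closure of its orbit. Suppose that $\omega\in X$. Then this union contains the invariant curve $\varphi(\gamma)$, so $K$ meets $\varphi(\gamma)$. Since $f^p$ is minimal on this curve, $\varphi(\gamma)\subset K$. As $K$ is full, one side of the curve lies in $K$, and hence in $F(f)$. This is impossible because $X$ is buried.

So $\omega$ is attracted to an attracting cycle, of period $p'$ say, and $K$ contains a component $U$ of its immediate basin. The first return to $U$ under the quadratic-like map has degree two. It is an iterate of $f^{p'}|_U$, which has degree at least two, so it equals $f^{p'}|_U$. Thus $p$ divides $p'$, and only finitely many $p$ occur.
\end{proof}

\section{Carpet Julia sets with prescribed dimension and small degree}

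\subsection{The dimension of a glued system}

We follow McMullen's method of taking limits of conformal measures and excluding atoms \cite{Mc00b}.

\begin{prop}\label{prop:dim}
Let $(P,G)$ be a gluing pair of hyperbolic cyclic systems. Then the systems $f_k$ constructed in Proposition \ref{prop:glue} are hyperbolic for large $k$, and
\[
\limsup_{k\to\infty}\dim_HJ(f_k)\leq\max\{\dim_HJ(P),\dim_HJ(G)\}.
\]
\end{prop}

\begin{proof}
Hyperbolicity follows from Proposition \ref{prop:glue}, as $X_k$ contains no critical point. Suppose that $t_k=\dim_HJ(f_k)\geq1$ tends, along a subsequence, to a number $t$ larger than the right side.

\vskip0.1cm
\textbf{Step 1.} \textit{Two limit measures.}
Multiply the spherical metric by $1+\sum_a(|z-\tilde a|+\tau)^{-1}$, and let $m_k$ be a $t_k$-conformal measure on $J(f_k)$ for this metric. With $r$ and $R$ as in \eqref{equ:neck}, cover $S$ by the following pieces:
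\begin{itemize}
\item the \emph{inner pieces} $\{|x|\leq R\tau\}$;
\item the \emph{annular pieces} $\{s\leq|x|\leq2s\}$, where $R\tau\leq s\leq r/2$;
\item the \emph{outer piece}, which is the complement of the disks $\{|x|<r\}$.
\end{itemize}
Normalize $m_k$ so that the supremum of the masses of the pieces is $1$. Its total mass is then $O(\log(1/\tau))$.

Along a subsequence, $m_k$ converges to a locally finite measure $m_P$ on $S\setminus A$. In the inner coordinates it converges to a locally finite measure $m_G$ on $A\times\C$. The metrics converge as well, to metrics which are comparable to cylindrical ones near the punctures. Dyadic annuli about the punctures have bounded mass. So $m_P$ and $m_G$ become finite when converted to the spherical metric.

\vskip0.1cm
\textbf{Step 2.} \textit{There is no atom at a preimage of a puncture.}
Let $b$ be a point of $P^{-1}(A)\setminus A$ or a finite pole of $G$. Write $y$ for the coordinate $z$ in the first case and for $w$ in the second. The point $b$ is not critical: in the first case because $(P,G)$ is a gluing pair, and in the second because $G$ is hyperbolic. So $f_k$ is injective on a fixed disk about $b$. On this disk,
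\begin{equation}\label{equ:pole}
\|Df_k(y)\|\geq\frac{c}{|y-b_k|+\tau}\qquad\text{for some }c>0\text{ and }b_k\to b.
\end{equation}
In the first case, $b_k$ is the nearby preimage of $\tilde a$, where $a=P(b)$, and \eqref{equ:pole} holds because $|f_k-\tilde a|\asymp|y-b_k|$. In the second case $b_k=b$, and the image point satisfies $|x|\asymp\tau/|y-b|$ and $|dx/dy|\asymp\tau/|y-b|^2$. The density of the metric there is at least a constant times $\min\{|x|^{-1},|x|^{-2}\}$, which again gives \eqref{equ:pole}.

Fix a large $C$. For small $s\geq C\tau$, the image of $\{s\leq|y-b_k|\leq2s\}$ is covered by boundedly many pieces. By \eqref{equ:pole}, this annulus has mass $O(s^{t_k})$. The disk $\{|y-b_k|\leq C\tau\}$ has mass $O(\tau^{t_k}\log(1/\tau))$. Summing over dyadic $s$, we see that the limit measure has no atom at $b$.

By \eqref{equ:transit} and Step 3 of Proposition \ref{prop:glue}, a fixed neighborhood of each critical point of $P$ lies in $F(f_k)$ for large $k$. The same is true of each compact subset of $F(G)$. Away from these sets, the punctures and their preimages, the conformality relation passes to the limit. So each of $m_P$ and $m_G$ is zero or $t$-conformal, and $m_G$ is carried by $J(G)$.

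\vskip0.1cm
\textbf{Step 3.} \textit{The contradiction.}
Since $t>\dim_HJ(G)$, Theorem \ref{thm:dimfacts}(a) gives $m_G=0$. By \eqref{equ:neck}, each annular piece is mapped injectively, by an iterate whose derivative has norm comparable to $1$, into a fixed compact subset of $A\times\C$. Hence the masses of the inner and annular pieces tend to zero uniformly. The outer piece then has mass $1$ for large $k$, so $m_P\neq0$. Moreover $m_P$ vanishes near $A$, and hence on $F(P)$ by conformality. Thus $J(P)$ carries a $t$-conformal measure. This contradicts $t>\dim_HJ(P)$.
\end{proof}

\subsection{Halving the number of spheres}

Fix $t>1$. Call a cyclic system \emph{good} if it is a hyperbolic carpet system, its Julia set has dimension less than $t$, and it has a buried repelling cycle with exactly one point in each sphere.

\begin{lema}\label{lem:halve}
If $G$ is a good system on $2m$ spheres, then there is a good system $G_2$ on $m$ spheres with $e(G_2)=e(G)+2$.
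\end{lema}

\begin{proof}
Consider the quadratic maps
\[
B_b(z)=\frac{1+bz}{z(z+b)}.
\]
The cycle $\{0,\infty\}$ has multiplier $b^2$, and $B_0(z)=z^{-2}$. By Theorem \ref{thm:dimfacts}(b), there is $b_0>0$ such that for $|b|<b_0$ the map $B_b$ is hyperbolic and $J(B_b)$ is a Jordan curve of dimension less than $t$. To glue $B_b$ we need a cycle of large multiplier, which we create first.

\vskip0.1cm
\textbf{Step 1.} \textit{Creating a large multiplier.}
Let $1/\rho$ be the multiplier of the buried cycle of $G$. For small $\varepsilon\neq0$ put
\[
T(z)=1+\frac1\rho\Big(z-1+\frac\varepsilon z\Big),\qquad D=\{|z-1|<|\rho|^{-1/2}\}.
\]
The equation $T(z)=v$ reads $z+\varepsilon/z=1+\rho(v-1)$, and the right side is bounded away from zero for $v\in\overline D$. So $T$ has two inverse branches on $\overline D$. One is close to $1+\rho(v-1)$, and the other is $O(\varepsilon)$ together with its derivative. Both map $\overline D$ into $D$, and the sum of their Lipschitz constants is less than $1$. Hence $J(T)$ is a Cantor set of dimension less than $1$. All other points tend to the fixed point $\infty$, whose multiplier is $\rho$. The fixed point of the second branch is repelling for $T$, with a multiplier of modulus greater than $2/b_0^2$ if $\varepsilon$ is small.

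The two critical values of $T$ are distinct, finite, and lie outside $\overline D$. The map $T$ sends $\EC\setminus\overline D$ injectively into itself, because $T(z)=T(z')$ means $z=z'$ or $zz'=\varepsilon$. So the linearizing coordinate takes distinct non-zero values $u_1$ and $u_2$ at the two critical points.

Let $P$ be the cyclic system on $2m$ spheres made of $T$ and $2m-1$ identity maps. Its attracting cycle has $2m$ points and multiplier $\rho$, so $G$ can be put in the form \eqref{equ:G}. In the copy of $\C^*$ containing $u_1$ and $u_2$, choose a component $V$ of $\Omega$ so small that $V\cap(u_2/u_1)V=\emptyset$. Since $\Omega$ is dense, there is $\theta$ with $\theta u_1\in V$ and $\theta u_2\in\Omega$. After rescaling $G$ by $1/\theta$, we have a gluing pair. Propositions \ref{prop:glue} and \ref{prop:dim} give a good system $G_1$ on $2m$ spheres with $e(G_1)=e(G)+1$. As its buried cycle we take the continuation of the repelling fixed point above. For large $k$ its multiplier $\Lambda$ satisfies $|\Lambda|>1/b_0^2$.

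\vskip0.1cm
\textbf{Step 2.} \textit{Gluing along a cycle of period two.}
Choose $b$ with $b^2=1/\Lambda$. Now let $P$ be the cyclic system on $m$ spheres made of $B_b$ and $m-1$ identity maps. Its attracting cycle has $2m$ points and multiplier $1/\Lambda$, so $G_1$ can be put in the form \eqref{equ:G}.

Each of the two Fatou components of $B_b$ contains one critical point. The involution $z\mapsto1/z$ commutes with $B_b$ and exchanges these points. Since $b\neq0$, one of them has an infinite orbit, and so both do. Thus $\kappa$ sends them to non-zero points in different copies of $\C$. After a generic rescaling of $G_1$ both lie in $\Omega$, and $(P,G_1)$ is a gluing pair. Propositions \ref{prop:glue} and \ref{prop:dim} give $G_2$. Its buried cycle is the continuation of the repelling fixed point $1$ of $B_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Put $t=1+15/d$, $j=\lceil\log_2d\rceil$, $k=d-1-2j$ and $n=2^{k-1}$. Let $g(z)=z^n+\lambda/z^n$ be given by Theorem \ref{thm:dimfacts}(c). Since $10/\log2<15$, for large $d$ we have
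\[
\dim_HJ(g)\leq1+\frac{10}{(k-1)\log2}<t.
\]
Let $G$ be the cyclic system on $2^j$ spheres whose successive maps are $k-1$ copies of $z^2$, then $z+\lambda/z$, and then identity maps. Its return map on the first sphere is $g$, and $e(G)=k$. It is hyperbolic, and $\dim_HJ(G)=\dim_HJ(g)$.

We check that $G$ is good. The rotations by $n$-th roots of unity preserve $J(g)$. They preserve the Fatou components containing $0$ and $\infty$, and permute the others freely. The Julia set in each sphere is the quotient of $J(g)$ by a group of such rotations, so it is a carpet. The only fixed Fatou component of $g$ is the immediate basin of $\infty$. There $g$ has degree $n$ (see \cite{DLU05}), so its boundary contains $n-1$ fixed points. But $g$ has $2n$ repelling fixed points, so one of them is buried. Its orbit is the required cycle of $G$.

Applying Lemma \ref{lem:halve} $j$ times gives a good system $f$ on one sphere with $e(f)=k+2j=d-1$. This is a hyperbolic rational map of degree $d$ whose Julia set is a carpet of dimension less than $1+15/d$. All Julia sets in its hyperbolic component are carpets. By Theorem \ref{thm:dimfacts}(b), their dimensions include every number in $[1+15/d,2)$.
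\end{proof}

The order $1/d$ is the limit of this method. The Fatou components of a carpet are simply connected, so in degree $d$ the first return map to a periodic component has degree at most $2^{2d-2}$. Hence the exponent $n$ of a McMullen map inserted together with its basin of infinity is at most exponential in $d$.

\end{document}
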